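# Limit Laws for the $L^p$-Norm Profile of Random Littlewood Polynomials at Every Real Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q_n$ be the $n$-th partial sum of a power series with independent random signs, and let $T_n^{(p)}$ be the mean of $|q_n/\sqrt n|^p$ on the unit circle. Chen, Fang and Zhang proved a functional central limit theorem for $T_n^{(p)}$, jointly in $p>0$ and in $\log n$. We extend it to the complex half-plane $\operatorname{Re}p>-1$ and show that the bound $-1$ is optimal. The case $p=0$ gives a functional central limit theorem for the Mahler measure. At a single length we determine the limit law for every real $p$. It is Gaussian at scale $n^{-1/2}$ for $p>-3/2$, Gaussian at scale $(\log n/n)^{1/2}$ for $p=-3/2$, and stable of index $-1/(1+p)$ for $p<-3/2$.

## 1. Introduction

### 1.1. Littlewood polynomials and their $L^p$-profiles

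Let $(\varepsilon_j)_{j\ge0}$ be independent uniform signs, and put
$$q_n(z)=\sum_{j<n}\varepsilon_jz^j,\qquad Z_n(\theta)=n^{-1/2}q_n(e^{i\theta}).$$
Since $|Z_n|$ is even, we work on $[0,\pi]$ with $d\mu=d\theta/\pi$. For complex $p$ define
$$T_n^{(p)}=\int|Z_n|^p\,d\mu,\qquad m_p=\Gamma(1+p/2),\qquad Y_n(p)=\sqrt n\,\big(T_n^{(p)}-m_p\big).$$
For real $p\ne0$ we have $\|q_n\|_p=\sqrt n\,(T_n^{(p)})^{1/p}$. The limiting case $\|q_n\|_0=\sqrt n\exp\int\log|Z_n|\,d\mu$ is the Mahler measure. For $p\le0$ these quantities are sensitive to zeros of $q_n$ close to the circle.

### 1.2. Previous results and the range of exponents

Borwein and Lockhart [BL] proved that $T_n^{(p)}\to m_p$ in probability for $p>0$. Choi and Erdélyi [CE] found the asymptotic mean of the Mahler measure. Concentration of the logarithmic integral underlies the results of Yakir [Y] and Kawada [K] on the number of zeros in the unit disk. Kawada also obtained the variance of that number, and its limit law for Gaussian coefficients.

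Gaussian fluctuations at $p=4$ follow from the work of Katz and Ramirez [KR]. Angst and Poly [AP] treated continuous test functions of a real trigonometric model. The closest result to ours is that of Chen, Fang and Zhang [CFZ]: a joint functional central limit theorem for $Y_n(p)$ with $p$ in a compact subinterval of $(0,\infty)$. They leave aside the regime $p\downarrow0$ and the convergence of derivatives in $p$. We know of no earlier limit law for the Mahler measure or for a negative exponent.

### 1.3. Main results

Fix $T>0$. Put $I_T=[-T,T]$, $n_N(t)=\lfloor Ne^t\rfloor$ and $n_\pm=n_N(\pm T)$. Let $V_a$ be the squared $L^2$-norm of the density of a sum of $a$ independent uniform variables on $[0,1]$. As in [CFZ], let $(G^{(a)})_{a\ge2}$ be independent centered Gaussian processes with covariance $2V_ae^{-(a-1/2)|t-t'|}$, and set
$$G(p,t)=\sum_{a\ge2}c_a(p)G^{(a)}(t),\qquad c_a(p)=m_p(-1)^a\binom{p/2}{a}.$$
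Since $V_a=O(a^{-1/2})$ and $c_a(p)=O(a^{-1-\operatorname{Re}p/2})$, the series converges in $L^2$ when $\operatorname{Re}p>-3/2$.

The integral $T_n^{(p)}$ may diverge. In each convergence statement below this has probability tending to zero, and on that event the fields may be given any value.

**Theorem 1.1 (Joint functional central limit theorem).**

(i) *The field $G$ has a version that is continuous on $\{\operatorname{Re}p>-1\}\times I_T$ and holomorphic in $p$. For every compact $K\subset\{\operatorname{Re}p>-1\}$, the step process $t\mapsto Y_{n_N(t)}$ converges in law to $G$ in $D(I_T;C(K))$. Its polygonal interpolation converges in $C(K\times I_T)$.*

(ii) *The range is optimal. With probability at least $\frac2\pi\arccos(e^{-T})-o(1)$, some $n\in[n_-,n_+]$ has $T_n^{(p)}=\infty$ for all $p\le-1$.*

By Cauchy's formula, all derivatives in $p$ converge as well. Let $r_p=m_p^{1/p}$ and $r_0=e^{-\gamma/2}$, where $\gamma$ is Euler's constant.

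**Corollary 1.2 (Norms and the Mahler measure).** *For compact $K\subset(-1,\infty)$, the field $\sqrt n\,(\|q_n\|_p/\sqrt n-r_p)$, with $n=n_N(t)$, converges in the same two senses to $r_pG(p,t)/(pm_p)$. At $p=0$ the limit is $-r_0\sum_{a\ge2}G^{(a)}(t)/(2a)$. In particular,*
$$\sqrt n\,\Big(\log\|q_n\|_0-\tfrac12\log n+\tfrac\gamma2\Big)\Longrightarrow N\Big(0,\ \tfrac12\sum_{a\ge2}V_a/a^2\Big).$$

At fixed lengths every real exponent can be treated. For $p\le-3/2$ put
$$\alpha=-\frac1{1+p},\qquad b_p=\int_{\mathbb R}(1+u^2)^{p/2}du,\qquad \lambda_p=2\cdot12^{(\alpha-1)/2}\,\Gamma\Big(\frac{3-\alpha}2\Big)\Big(\frac{b_p}\pi\Big)^{\alpha}.$$

**Theorem 1.3 (Limit laws at fixed lengths).**

(i) *For compact $K\subset\{\operatorname{Re}p>-3/2\}$ and fixed $t_1,\dots,t_r$, we have $(Y_{n_N(t_i)})_{i\le r}\Rightarrow(G(\cdot,t_i))_{i\le r}$ in $C(K)^r$.*

(ii) *At $p=-3/2$,*
$$\frac{Y_n(-3/2)}{\sqrt{\log n}}\Longrightarrow N(0,\lambda_{-3/2}),\qquad \lambda_{-3/2}=4\sqrt{\frac3\pi}\,\frac{\Gamma(1/4)^2}{\Gamma(3/4)^2}.$$

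(iii) *Let $p<-3/2$. Set $d_n=m_p$ if $p>-2$, $d_n=2\log n$ if $p=-2$, and $d_n=0$ if $p<-2$. Then $n^{2+p}(T_n^{(p)}-d_n)$ converges in law to an $\alpha$-stable variable. Its Lévy measure is carried by $(0,\infty)$ and gives mass $\lambda_pu^{-\alpha}$ to $(u,\infty)$. It has mean zero if $\alpha>1$, and it is the sum of its jumps if $\alpha<1$.*

### 1.4. The two thresholds

The following heuristic explains the value $-3/2$. The curve $Z_n$ passes the origin at distance about $\delta$ roughly $n\delta$ times, and each passage contributes about $\delta^{1+p}/n$ to $T_n^{(p)}$. These passages have total variance $\delta^{3+2p}/n$, which is summable over dyadic $\delta$ exactly when $p>-3/2$. Below that value the closest passages, at distance about $1/n$, dominate.

The value $-1$ has an arithmetic origin. The equality $q_n(1)=0$ is rare at one length, but it occurs with positive limiting probability somewhere in a window of lengths.

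### 1.5. Main difficulties and ideas of the proof

The tail estimates of [CFZ] are controlled by the Gaussian Dirichlet energy of $|z|^p$, which is infinite for $p<0$ and for $\log|z|$. We replace them by an inequality of Rosenthal type, Proposition 2.2, whose main terms involve no derivative of the test function.

To prove it, we group the angles in a $k$-th moment into clusters and attach a complex parameter to each cluster in an Edgeworth expansion. The resulting function vanishes to second order in the parameter of each isolated angle. The Schwarz lemma then supplies the required cancellation.

Several ingredients come from earlier work.

- Removing angles near rationals, and bounding characteristic functions by finite differences, goes back to Konyagin and Schlag [KS]. It was developed by Do, Nguyen and Nguyen [DNN] and by Cook and Nguyen [CN]. Lemma A.1 is a version that allows angles to collide.
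- Clustering of moments for Gaussian processes is used in [NS, AL, G].
- The Poisson description of close passages is due to Yakir and Zeitouni [YZ] and to [CN]. We derive the form we need, which also records the speed of each passage.
- Lemma 5.1 starts from the sign-flip expansion and the use of Bessel's inequality in [CFZ].

### 1.6. Scope and organization

We do not consider exponents or time windows that grow with $N$, or other coefficient laws. From [CFZ] we use only the finite-mode theorem quoted in Section 4.

Section 2 states the basic estimates, and Section 3 contains the Gaussian computations. Sections 4–6 prove the main results. The estimates of Section 2 are proved in Appendices A and B.

## 2. Good angles and moment estimates

Throughout, $n_-\le n\le n_+$ and $N$ is large. Implied constants may depend on $T$ and on fixed moment orders and exponents. They do not depend on $N$, $n$, angles or dyadic scales.

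### 2.1. The microscopic process

Let $\mathsf B$ be complex Brownian motion with $\mathbb E|\mathsf B(1)|^2=1$, and put
$$\zeta(x)=\int_0^1e^{ix\sigma}d\mathsf B(\sigma),\qquad \mathbf j=(\zeta,\zeta'),\qquad J_n=(Z_n,Z_n'/n).$$
The process $\mathbf j$ is stationary, and $\mathbb E|\zeta(0)|^p=m_p$ for $\operatorname{Re}p>-2$. The variable $v=\zeta'(0)-\frac i2\zeta(0)$ is circular Gaussian with variance $1/12$, and it is independent of $\zeta(0)$.

### 2.2. Exceptional angles

Let $\kappa=1/50$, and cut $[0,\pi]$ into $N$ equal closed cells. Call a cell *bad* if it contains a point $\theta$ with $|\theta/2\pi-b/r|<N^{\kappa-1}$ for some integers $b$ and $1\le r\le N^\kappa$. Let $\Xi$ be the union of the bad cells and $\Theta$ the union of the others. There are $O(N^{3\kappa})$ bad cells, so $\mu(\Xi)\lesssim N^{-0.94}$.

**Lemma 2.1.** (i) *With probability $1-o(1)$, for all $n\in[n_-,n_+]$ and all $0<s<1$,*
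$$\max|Z_n|\le\log N,\qquad \min_\Theta|Z_n|\ge N^{-3},\qquad \int_\Xi|Z_n|^{-s}d\mu\le C_sN^{-0.53}.$$

(ii) *For each single $n$, we have $\min_\Xi|Z_n|\ge N^{-1/5}$ with probability $1-o(1)$. Moreover, $\mathbb P(\min_{[0,\pi]}|Z_n|\le\delta)\le CN\delta+o(1)$ for $N^{-3}\le\delta\le N^{-1/2}$.*

### 2.3. Moments

Fix $B>0$. Call $f:\mathbb C^2\to\mathbb C$ *admissible* if it is even, locally Lipschitz, and
$$|f(y)|+|\nabla f(y)|\le N^Be^{|y|}.$$
We write $y=(z,w)$, and regard a function of $z$ alone as a function on $\mathbb C^2$. Any fixed even smooth function that grows polynomially, together with its gradient, is admissible with $B=1$ once $N$ is large. Define
$$X_n(f)=\sqrt n\int_\Theta\big(f(J_n)-\mathbb Ef(J_n)\big)d\mu,\qquad \|f\|_{(m)}=\Big\|\int_0^1|f(\sqrt2\,\mathbf j(x))|\,dx\Big\|_{L^m}.$$

**Proposition 2.2 (Moment inequality).** *Fix $A,B>0$ and an even $k\ge2$. Uniformly over admissible $f$,*
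$$\|X_n(f)\|_k\lesssim\|f\|_{(2)}+N^{1/k-1/2}\|f\|_{(k)}+N^{-A},\tag{2.1}$$
$$\Big|\int_\Theta\mathbb Ef(J_n)\,d\mu-\mathbb Ef(\mathbf j(0))\Big|\lesssim N^{-0.94}\|f\|_{(1)}+N^{-A},\tag{2.2}$$
$$\sup_{\theta\in\Theta}\mathbb E|f(J_n(\theta))|\lesssim\|f\|_{(1)}+N^{-A}.\tag{2.3}$$

All our test functions live at scales $\delta\gtrsim N^{-3}$, so the terms $N^{-A}$ are negligible and will be omitted.

**Proposition 2.3 (Moment asymptotics).** *Take $N=n$. Let $f_n\ge0$ be admissible with $\|f_n\|_{(1)}\to0$. Suppose that for each $m\ge2$ we have $n^{1-m/2}\|f_n\|_{(m)}^m=O(1)$, and that there is a number $\varkappa_m$ such that, for every $R>0$ and with $x_1=0$,*
$$\pi^{1-m}n^{1-m/2}\int_{[-R,R]^{m-1}}\mathbb E\prod_{i=1}^mf_n(\mathbf j(x_i))\,dx_2\cdots dx_m\longrightarrow\varkappa_m.\tag{2.4}$$
*Then the moments of $X_n(f_n)$ converge to the moments whose cumulants are $0,\varkappa_2,\varkappa_3,\dots$.*

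The law of a centered Gaussian vector is at most a dimensional constant times the law of its dilation by $\sqrt2$. By stationarity and Minkowski's inequality, the integral in (2.4) is therefore $O_R(\|f_n\|_{(m)}^m)$.

## 3. Local Gaussian estimates

This section evaluates the norms $\|f\|_{(m)}$ for functions supported near $z=0$. For $h:\mathbb C\to[0,1]$, put $e(h)=\int h(w)e^{-|w|^2}dw$. Let $\mathbf 1_\delta$ be the indicator of $\{|z|\le\delta\}$.

**Lemma 3.1.** *Let $0<\delta\le\delta'\le2$. Both for $\zeta$ and for $\sqrt2\zeta$,*
$$\int_{-R}^R\mathbb E\big[h(\zeta'(0));\ |\zeta(0)|\le\delta,\ |\zeta(x)|\le\delta'\big]dx\lesssim_R\delta^2\delta'\,e(h)^{1/2}.\tag{3.1}$$
*Moreover,*
$$\|\mathbf 1_\delta\|_{(1)}\lesssim\delta^2,\qquad\|\mathbf 1_\delta\|_{(2)}^2\lesssim\delta^3,\qquad\|\mathbf 1_\delta\|_{(4)}^4\lesssim\delta^4.\tag{3.2}$$

*Proof.* Condition on $\zeta(0)=z$ with $|z|\le2$. Then $\zeta'(0)$ has density $O(e^{-|w|^2})$, and $\zeta(x)$ is a shifted circular Gaussian with variance $\gtrsim_Rx^2$. So the conditional expectation in (3.1) is $O(\min\{e(h),\delta'^2/x^2\})$. Integration gives (3.1), and hence the second bound in (3.2). The first bound is immediate.

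For the third bound, order four points of $[0,1]$ and keep only the conditions at the two extreme points. If these are at distance $x$, the probability is $O(\delta^4/x^2)$. The two middle points range over a set of measure at most $x^2$. ∎

A *speed cutoff* is a radial Lipschitz function $\eta:\mathbb C\to[0,1]$ with compact support in $\mathbb C\setminus\{0\}$. We always evaluate it at the second coordinate $w$. For a radial function $\phi$, write $\Phi(y)=\int_{\mathbb R}\phi(y+iu)\,du$ for $y\in\mathbb R$.

**Lemma 3.2.** *Let $\phi_1,\dots,\phi_m\ge0$ be radial, continuous and compactly supported, where $m\ge2$. Let $\eta$ be a speed cutoff, $R>0$ and $x_1=0$. As $\delta\to0$,*
$$\delta^{-m-1}\int_{[-R,R]^{m-1}}\mathbb E\prod_{i=1}^m\phi_i\Big(\frac{\zeta(x_i)}\delta\Big)\eta(\zeta'(x_i))\,dx_2\cdots dx_m\longrightarrow\frac1\pi\,\mathbb E\frac{\eta(v)^m}{|v|^{m-1}}\int_{\mathbb R}\prod_{i=1}^m\Phi_i(y)\,dy.$$
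*In particular, $\|\phi_1(z/\delta)\eta(w)\|_{(m)}^m\lesssim\delta^{m+1}$ for $\delta\le1$.*

*Proof.* Write $\zeta(x)=\zeta(0)\int_0^1e^{ix\sigma}d\sigma+\zeta_0(x)$. The process $\zeta_0$ is independent of $\zeta(0)$, with $\zeta_0(0)=0$ and $\zeta_0'(0)=v$. Substituting $\zeta(0)=\delta z$ turns the left side into
$$\frac1\pi\int_{\mathbb C}e^{-\delta^2|z|^2}\phi_1(z)\,\mathbb E\Big[\eta(\zeta'(0))\prod_{i\ge2}\frac1\delta\int_{-R}^R\phi_i\Big(\frac{\zeta(x)}\delta\Big)\eta(\zeta'(x))\,dx\Big]dz.$$

Almost surely $v\neq0$ and $\zeta_0$ has no other real zero. Indeed, it is a $C^1$ planar curve whose one-point densities are locally bounded away from $x=0$, and such a curve misses a given point. Thus $|\zeta_0(x)|\ge c|x|$ on $[-R,R]$ for a random $c>0$, and only $x=O(\delta)$ contributes. The $i$-th inner factor therefore tends to
$$\eta(v)\int\phi_i(z+uv)\,du=\eta(v)\Phi_i(y)/|v|,$$
where $y$ is the component of $z$ orthogonal to $v$.

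To dominate these factors, suppose that $\eta$ vanishes on $|w|<c_0$. Cut $[-R,R]$ into $O(1+\|\zeta''\|_\infty)$ intervals on which $\zeta'$ varies by at most $c_0/2$. On any interval where $\eta(\zeta')$ is not identically zero, some projection of $\zeta$ increases at speed at least $c_0/2$. Each factor is thus $O(1+\|\zeta_0''\|_{L^\infty[-R,R]})$, and this bound has all moments.

Dominated convergence, followed by integration of $\phi_1$ in the direction $v$, gives the limit. For the last assertion, apply it to $\phi_1(\sqrt2\,\cdot)$ and $\eta(\sqrt2\,\cdot)$ and use stationarity. ∎

## 4. Limits at fixed lengths in the Gaussian range

This section decomposes $|z|^p$ dyadically and proves Theorem 1.3(i). Let $L_a$ be the Laguerre polynomials, orthonormal for $e^{-x}dx$. We use the following result.

**Finite-mode theorem** [CFZ, Theorem 4.2]. *For fixed $d$, the processes*
$$\sqrt n\int\big(L_a(|Z_n|^2)-\mathbb EL_a(|Z_n|^2)\big)d\mu,\qquad n=n_N(t),\quad 2\le a\le d,$$
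*converge jointly in $D(I_T;\mathbb R^{d-1})$ to $(G^{(a)})_{2\le a\le d}$.*

For $a=0,1$ the corresponding processes vanish, by Parseval's identity.

Fix a smooth, radially nonincreasing function $\chi$ that equals $1$ on $|z|\le1$ and $0$ on $|z|\ge2$. Put
$$g_{0,p}=|z|^p(1-\chi(z)),\qquad g_{l,p}=|z|^p\big(\chi(2^{l-1}z)-\chi(2^lz)\big)\quad(l\ge1).$$
Let $l_N$ be the least integer with $2^{1-l_N}\le N^{-3}$. Then $\sum_{l\le l_N}g_{l,p}=|z|^p$ for $|z|\ge N^{-3}$.

**Lemma 4.1.** *We have*
$$Y_n(p)=\sum_{l\le l_N}X_n(g_{l,p})+o_{\mathbb P}(1).\tag{4.1}$$
*For a single $n$, this is uniform on compact subsets of $\{\operatorname{Re}p\ge-3/2\}$. On compact subsets of $\{\operatorname{Re}p>-1\}$, it is uniform in $n\in[n_-,n_+]$ as well.*

*Proof.* By Lemma 2.1, the set $\Xi$ contributes $O(N^{0.5-0.94+0.3})$ in the first case and $O(N^{-0.03})$ in the second. On $\Theta$ the truncation at $l_N$ has no effect. Changing the centering costs $O(N^{-0.44})$ by (2.2), plus $\sqrt n\,\mathbb E[|\zeta(0)|^{-3/2};|\zeta(0)|\le N^{-3}]=O(N^{-1})$. ∎

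If $K'$ is a compact neighborhood of $K$ and $F$ is holomorphic near $K'$, the mean value property gives
$$\sup_K|F|^k\lesssim\int_{K'}|F|^k.\tag{4.2}$$
Hence moment bounds that are uniform for $p\in K'$ also hold for the supremum over $K$.

*Proof of Theorem 1.3(i).* Choose $K'$ and $0<s<3/2$ with $\operatorname{Re}p\ge-s$ on $K'$. For $l\ge1$ we have $|g_{l,p}|\lesssim2^{ls}\mathbf 1_{2^{2-l}}$. By (2.1), (3.2) and (4.2),
$$\Big\|\sup_{p\in K}|X_n(g_{l,p})|\Big\|_2\lesssim2^{-l(3/2-s)},\qquad0\le l\le l_N.\tag{4.3}$$
Since $K$ is arbitrary, (4.1) and Montel's theorem give tightness in $C(K)$.

For a fixed smooth radial $f$ that grows polynomially together with its gradient, put
$$\mathcal G(f,t)=\sum_{a\ge2}\mathbb E\big[f(\zeta(0))L_a(|\zeta(0)|^2)\big]\,G^{(a)}(t).$$
We claim that $X_{n_N(t)}(f)\Rightarrow\mathcal G(f,t)$, jointly for finitely many $f$ and $t$.

For polynomials in $|z|^2$ this is the finite-mode theorem, since $\Xi$ contributes $O(N^{-0.44})$ in $L^1$. In general, completeness of the Laguerre system gives a polynomial $P$ in $|z|^2$ for which $\epsilon=\|(f-P)(\sqrt2\zeta(0))\|_2$ is arbitrarily small. By (2.1) with $B=1$, we have $\limsup\|X_n(f-P)\|_2\lesssim\epsilon$, with a constant independent of $P$. Also $\|\mathcal G(f-P,t)\|_2\lesssim\epsilon$, because $V_a\le1$. This proves the claim.

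By Fatou's lemma, $\mathcal G(g_{l,p},t)$ obeys the bound in (4.3). Thus $\sum_l\mathcal G(g_{l,p},t)$ converges in $L^2$, within the closed span of the variables $G^{(a)}(t)$. By dominated convergence, its $a$-th coefficient is $\int_0^\infty x^{p/2}L_a(x)e^{-x}dx=c_a(p)$. So the sum is $G(p,t)$. Together with (4.1) and (4.3), this identifies all finite-dimensional limits. ∎

## 5. Uniformity over nested lengths

This section combines the moment inequality with an increment bound for smooth tests, and proves Theorem 1.1 and Corollary 1.2.

### 5.1. Increments

Let $\Delta_jF$ be half the difference between $F$ and its value after $\varepsilon_j$ is flipped. For $k\ge2$, the Poincaré inequality on the discrete cube [BLP, Theorem 1.1] states that
$$\|F-\mathbb EF\|_k\le C_k\Big\|\Big(\sum_j|\Delta_jF|^2\Big)^{1/2}\Big\|_k.\tag{5.1}$$

**Lemma 5.1.** *Let $f\in C^3(\mathbb C)$ be even, with derivatives of orders $1,2,3$ bounded by $M(1+|z|)^b$ for a fixed $b$. For $n_-\le m<n\le n_+$,*
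$$\|X_n(f)-X_m(f)\|_k\lesssim M\sqrt{(n-m)/N}.$$

*Proof.* We may take $f$ real and $M=1$. Put $\rho=(n-m)/N$. The functions $e_j(\theta)=(\cos j\theta,\sin j\theta)$ are orthonormal in $L^2(\mu;\mathbb R^2)$. By Khintchine's inequality, all moments of $Z_n(\theta)$ and of $\rho^{-1/2}(Z_n-Z_m)(\theta)$ are bounded. For $j<n$, Taylor's formula gives
$$\Delta_jX_n(f)=\varepsilon_jA_{n,j}-n^{-1/2}B_{n,j}+O_{L^k}(N^{-1}),$$
where
$$A_{n,j}=\int_\Theta\nabla f(Z_n)\cdot e_j\,d\mu,\qquad B_{n,j}=\int_\Theta\nabla^2f(Z_n)[e_j,e_j]\,d\mu.$$
We apply (5.1) to $X_n(f)-X_m(f)$ and show that the sum of squares is $O(\rho)$ in $L^{k/2}$. The Taylor remainders contribute $O(1/N)$, which is $O(\rho)$.

For $j<m$, Bessel's inequality bounds $\sum_j|A_{n,j}-A_{m,j}|^2$ by $\int|\nabla f(Z_n)-\nabla f(Z_m)|^2d\mu$. This is $O(\rho)$ in $L^{k/2}$. Also $\|n^{-1/2}B_{n,j}-m^{-1/2}B_{m,j}\|_k^2\lesssim\rho/N$ for each such $j$.

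For $m\le j<n$ we have $\Delta_jX_m(f)=0$, so it suffices to prove that $\|A_{n,j}\|_k\lesssim N^{-1/2}$. Since $\nabla f$ is odd, $\mathbb EA_{n,j}=0$. Moreover,
$$\Delta_iA_{n,j}=\varepsilon_in^{-1/2}\int_\Theta\big(\nabla^2f(Z_n)e_j\big)\cdot e_i\,d\mu+O_{L^k}(N^{-1}).$$
Bessel's inequality in $i$ and a second use of (5.1) give the required bound. ∎

### 5.2. Maximal estimates

We use Kolmogorov's chaining bound in the following form. If Banach-valued variables satisfy $\|\xi_n-\xi_m\|_k\le a(|n-m|/N)^\beta$ with $\beta>1/k$, then
$$\Big\|\max_{|n-m|\le\epsilon N}\|\xi_n-\xi_m\|\Big\|_k\lesssim a\,\epsilon^{\beta-1/k}.\tag{5.2}$$

**Proposition 5.2.** *Let $0<s<1$, and let $K\subset\{\operatorname{Re}p>-s\}$ be compact. For $1\le l\le l_N$,*
$$\Big\|\max_{n_-\le n\le n_+}\ \sup_{p\in K}|X_n(g_{l,p})|\Big\|_2\lesssim2^{-l(1-s)/2}.$$

*Proof.* By (4.2), it suffices to treat one $p$, uniformly in a neighborhood of $K$. Write $g=g_{l,p}$ and $\delta=2^{-l}$.

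Suppose first that $\delta\le N^{-1/(4-2s)}$. We use (2.1) with $k=4$, apply (3.2), and sum over $n$:
$$\mathbb E\max_n|X_n(g)|^4\lesssim N\delta^{-4s}\big(\delta^6+N^{-1}\delta^4\big)\lesssim\delta^{2-2s}.$$

Suppose now that $\delta>N^{-1/(4-2s)}$. Choose an even $k>20/(1-s)$ with $\frac12-\frac1k\ge\frac1{4-2s}$. Since $\|g\|_{(k)}\le\sup|g|\lesssim\delta^{-s}$, inequality (2.1) gives
$$\|X_n(g)\|_k\lesssim\delta^{-s}\big(\delta^{3/2}+N^{1/k-1/2}\big)\lesssim\delta^{1-s}.$$
Lemma 5.1 applies with $M\lesssim\delta^{-4}$. Take the geometric mean of the two bounds, with weight $(1-s)/10$ on the second. This yields
$$\|X_n(g)-X_m(g)\|_k\lesssim\delta^{(1-s)/2}\big(|n-m|/N\big)^{(1-s)/20}.$$
Now (5.2), together with the bound at $n=n_-$, proves the assertion. ∎

### 5.3. Proof of the functional limit theorems

*Proof of Theorem 1.1.* For each fixed $l$, Lemma 5.1, (4.2) and (5.2) show that the $C(K)$-valued process $t\mapsto X_{n_N(t)}(g_{l,\cdot})$ is asymptotically equicontinuous in probability. By (4.1) and Proposition 5.2, the same holds for $t\mapsto Y_{n_N(t)}$.

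Theorem 1.3(i) gives convergence in $C(K)$ at any finite set of times. Hence the polygonal interpolations converge in $C(I_T;C(K))$, and the step processes are uniformly close to them. The limit is a continuous version of $G$. It is holomorphic in $p$ because holomorphy is preserved by locally uniform limits. This proves (i).

For (ii), note that $q_n(1)$ is a simple random walk. By the arcsine law, it vanishes for some $n\in[n_-,n_+]$ with probability tending to $\frac2\pi\arccos(e^{-T})$. At such an $n$ we have $|Z_n(\theta)|\le n^{3/2}\theta$, so $T_n^{(p)}=\infty$ for $p\le-1$. ∎

*Proof of Corollary 1.2.* Since $Y_n(0)=0$, the function $\widetilde Y_n(p)=Y_n(p)/p$ is holomorphic. By Theorem 1.1 and Cauchy's formula, it converges to $G(p,t)/p$ in the same senses. Uniformly in $p\in K$ and in $n$,
$$\log\frac{\|q_n\|_p}{r_p\sqrt n}=\frac1p\log\Big(1+\frac{p\widetilde Y_n(p)}{m_p\sqrt n}\Big)=\frac{\widetilde Y_n(p)}{m_p\sqrt n}+O_{\mathbb P}(N^{-1}),$$
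where the case $p=0$ follows by continuity. Exponentiate, and use $c_a'(0)=-1/(2a)$. ∎

## 6. The critical and stable regimes

This section proves the remaining parts of Theorem 1.3 from Proposition 2.3. We take $N=n$.

### 6.1. The critical exponent

For $l\in\mathbb Z$, put $\phi_l=|z|^{-3/2}(\chi(2^{l-1}z)-\chi(2^lz))$. Let $L=\lceil\log_2(n\log n)\rceil$ and $F_n=\sum_{l=1}^L\phi_l$. By Lemma 2.1(ii), $\min|Z_n|\ge2^{1-L}$ with probability tending to one. Since $\sqrt n\,2^{-L/2}\to0$, the proof of Lemma 4.1 gives
$$Y_n(-3/2)=X_n(F_n)+O_{\mathbb P}(1).$$

Let $\eta$ be a speed cutoff. In each cross term of $\|(1-\eta)F_n\|_{(2)}^2$, apply (3.1) with $h=1-\eta$ placed at the point that carries the smaller scale. Then (2.1) gives
$$\|X_n((1-\eta)F_n)\|_2^2\lesssim e(1-\eta)^{1/2}\sum_{1\le l,l'\le L}2^{-|l-l'|/2}\lesssim e(1-\eta)^{1/2}\log n.\tag{6.1}$$

We check Proposition 2.3 for $f_n=\eta F_n/\sqrt{\log n}$. Clearly $\|f_n\|_{(1)}\to0$, and $\|f_n\|_{(2)}=O(1)$ by (3.1). For $m\ge3$, Lemma 3.2 gives
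$$n^{1/m-1/2}\|f_n\|_{(m)}\lesssim(\log n)^{-1/2}\sum_{l\le L}(2^l/n)^{1/2-1/m}\lesssim(\log n)^{-1/m}.$$
So $\varkappa_m=0$ for $m\geq 3$.

For $m=2$, put
$$\Gamma_{l,l'}=\int_{-R}^R\mathbb E\big[(\eta\phi_l)(\mathbf j(0))\,(\eta\phi_{l'})(\mathbf j(x))\big]dx.$$
By (3.1), $\Gamma_{l,l'}\lesssim2^{-|l-l'|/2}$. Since $\phi_{l+d}(z)=2^{3l/2}\phi_d(2^lz)$, Lemma 3.2 shows that for each fixed $d$,
$$\Gamma_{l,l+d}\longrightarrow\frac1\pi\,\mathbb E\frac{\eta(v)^2}{|v|}\int\Phi_0\Phi_d\qquad(l\to\infty).$$

Write $b=b_{-3/2}$. We have $\sum_d\Phi_d(y)=b|y|^{-1/2}$ and $\Phi_d(y)=2^{d/2}\Phi_0(2^dy)$. Therefore
$$\sum_d\int\Phi_0\Phi_d=b\int\Phi_0(y)|y|^{-1/2}dy=b\int_{1\le|y|\le2}\sum_d\Phi_d(y)|y|^{-1/2}dy=2b^2\log2.$$
Since $L\sim\log n/\log2$, condition (2.4) holds with $\varkappa_2=2(b/\pi)^2\,\mathbb E[\eta(v)^2/|v|]$. Hence $X_n(f_n)\Rightarrow N(0,\varkappa_2)$.

Finally let $\eta\uparrow1$. Using (6.1), $\mathbb E|v|^{-1}=\sqrt{12\pi}$ and $b=\sqrt\pi\,\Gamma(1/4)/\Gamma(3/4)$, we obtain Theorem 1.3(ii). ∎

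### 6.2. Exponents below $-3/2$

Let $\Pi$ be a Poisson process of points $(y,w)\in\mathbb R\times\mathbb C$ with intensity $|w|\,dy\,\mathbb P(v\in dw)$. For radial $\phi\ge0$, put
$$\mathcal S(\phi)=\sum_{(y,w)\in\Pi}\frac{\Phi(y)}{\pi|w|},\qquad\text{so that}\quad\mathbb E\,\mathcal S(\phi)=\frac1\pi\int_{\mathbb C}\phi.$$

**Lemma 6.1.** *If $\phi\ge0$ is radial, Lipschitz and compactly supported, then $n^2\int_\Theta\phi(nZ_n)\,d\mu\Rightarrow\mathcal S(\phi)$.*

*Proof.* Take $f_n=n^{3/2}\phi(nz)\eta(w)$, with $\eta$ a speed cutoff. Then $\|f_n\|_{(1)}\lesssim n^{-1/2}$. By Lemma 3.2 with $\delta=1/n$, the hypotheses of Proposition 2.3 hold with
$$\varkappa_m=\mathbb E\Big[|v|\int_{\mathbb R}\Big(\frac{\eta(v)\Phi(y)}{\pi|v|}\Big)^mdy\Big].$$
By (2.2), the mean of $\sqrt n\int_\Theta f_n(J_n)\,d\mu$ tends to the same expression with $m=1$.

These numbers are the cumulants of $\sum_\Pi\eta(w)\Phi(y)/(\pi|w|)$. This is a compound Poisson variable with bounded jumps, so it is determined by its moments. By (2.3), removing $\eta$ changes each side by $O(e(1-\eta))$ in $L^1$. Let $\eta\uparrow1$. ∎

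*Proof of Theorem 1.3(iii).* Put $s=-p>3/2$. By Lemma 2.1(ii), the set $\Xi$ contributes $O(n^{1.06-0.8s})=o(1)$ to $n^{2-s}T_n^{(p)}$. For $M\ge1$, let
$$\phi^M(z)=|z|^{-s}\chi(z/M),\qquad h_M(z)=|z|^{-s}\big(1-\chi(nz/M)\big).$$
Then $n^{2-s}|z|^{-s}=n^2\phi^M(nz)+n^{2-s}h_M(z)$.

Lemma 6.1 remains true for $\phi^M$. Indeed, multiplying $\phi^M$ by $1-\chi(z/\epsilon)$ changes the left side with probability $O(\epsilon)+o(1)$, by Lemma 2.1(ii). It changes the right side with probability $O(\epsilon)$.

A dyadic decomposition and (3.2) give $\|h_M\|_{(2)}\lesssim(M/n)^{3/2-s}$ and $\|h_M\|_{(1)}\lesssim n^{s-2}+\log n$. By (2.1) and (2.2),
$$\limsup_{n\to\infty}\ n^{2-s}\Big\|\int_\Theta h_M(Z_n)\,d\mu-\mathbb Eh_M(\zeta(0))\Big\|_2\lesssim M^{3/2-s}.$$
Also $n^{2-s}\,\mathbb E(h_1-h_M)(\zeta(0))\to\mathbb E\,\mathcal S(\phi^M-\phi^1)$. Letting $n\to\infty$ and then $M\to\infty$, we obtain
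$$n^{2-s}\big(T_n^{(p)}-\mathbb Eh_1(\zeta(0))\big)\Longrightarrow\mathcal S(\phi^1)+\lim_{M\to\infty}\big[\mathcal S(\phi^M-\phi^1)-\mathbb E\,\mathcal S(\phi^M-\phi^1)\big].\tag{6.2}$$
The last limit exists in $L^2$. This is because the line integral of $|z|^{-s}(1-\chi(z))$ is $O((1+|y|)^{1-s})$, which is square integrable, and $\mathbb E|v|^{-1}<\infty$.

The right side of (6.2) is a partly compensated Poisson sum with jumps $b_p|y|^{1-s}/(\pi|w|)$. The intensity of jumps larger than $u$ is
$$2(b_p/\pi)^\alpha\,\mathbb E|v|^{1-\alpha}\,u^{-\alpha}=\lambda_pu^{-\alpha}.$$
So the limit is stable with the stated Lévy measure.

It remains to observe that $n^{2-s}(\mathbb Eh_1(\zeta(0))-d_n)$ converges.

- For $s<2$ its limit is $-\mathbb E\,\mathcal S(\phi^1)$, which centers the sum.
- For $s>2$ its limit is $\pi^{-1}\int|z|^{-s}(1-\chi)$, which cancels the compensator.
- For $s=2$ we have $\mathbb Eh_1(\zeta(0))=2\log n+c_\chi+o(1)$ for a constant $c_\chi$. ∎

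## Appendix A. Clusters, characteristic functions and moments

This appendix proves Propositions 2.2 and 2.3. Fix $k\ge1$ and $\theta_1,\dots,\theta_k\in\Theta$. Put $d(\theta)=\min(\theta,\pi-\theta)$, so that $Nd(\theta)\ge N^\kappa$ on $\Theta$.

### A.1. Coordinates for clusters

Let $x_1,\dots,x_m\in[-R,R]$ with $m\le k$. Let $U$ be the complex span of the functions $e^{ix_i\sigma}$ and $\sigma e^{ix_i\sigma}$, with the norm of $L^2[0,1]$. This space is invariant under translation.

Each $u\in U$ solves $\prod_i(\partial_\sigma-\sqrt{-1}\,x_i)^2u=0$. Solutions depend continuously on the $x_i$ and on the initial data, and a nonzero solution cannot vanish on an interval. By compactness,
$$\|u\|_{C^1[0,2]}\le C_R\|u\|_{L^2[0,1/2]}.\tag{A.1}$$
The constant is uniform even when the $x_i$ collide.

Choose $1=R_0<R_1<\dots<R_{k^2}=R_*$, where $R_{\nu+1}\ge2R_\nu$ is sufficiently large in terms of $R_\nu$ and $k$. Take the least $\nu$ such that no distance $n|\theta_i-\theta_{i'}|$ lies in $(R_\nu,R_{\nu+1}]$. Such a $\nu<k^2$ exists by the pigeonhole principle. Then $n|\theta_i-\theta_{i'}|\le R_\nu$ is an equivalence relation, whose classes we call *clusters*.

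For a cluster $D$, let the *base point* $\theta_D$ be its angle of least index. Put $x_i=n(\theta_i-\theta_D)$ for $i\in D$, and let $U_D$ be the corresponding space. Regard $\mathcal U=\bigoplus_DU_D$ as a real Euclidean space, of dimension at most $4k$. For $u=(u_D)\in\mathcal U$, put
$$a_j(u)=\sqrt{2/n}\,\sum_D\operatorname{Re}\big(e^{ij\theta_D}u_D(j/n)\big).$$
Define a random vector $\xi\in\mathcal U$ by $\langle\xi,u\rangle=\sum_{j<n}\varepsilon_ja_j(u)$.

For $i\in D$ and $c\in\mathbb C$, we have $\operatorname{Re}(cZ_n(\theta_i))=2^{-1/2}\langle\xi_D,ce^{ix_i\sigma}\rangle$, and similarly for $Z_n'/n$. Thus $J_n(\theta_i)=\Lambda_i\xi_D$ for a bounded linear map $\Lambda_i$. If $\xi_D$ is replaced by a standard Gaussian vector in $U_D$, then $(\Lambda_i\xi_D)_{i\in D}$ has the law of $(\mathbf j(x_i))_{i\in D}$.

Summation by parts gives, for $n'\le n$,
$$\Big|\frac1n\sum_{j<n'}e^{ij\beta}F(j/n)\Big|\lesssim\frac{\|F\|_{C^1[0,1]}}{n\operatorname{dist}(\beta,2\pi\mathbb Z)}.$$
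Also $\operatorname{dist}(\theta\pm\theta',2\pi\mathbb Z)\ge|\theta-\theta'|$ on $[0,\pi]$. By (A.1), the blocks of the covariance matrix $\Sigma$ of $\xi$ therefore satisfy
$$\|\Sigma_{DD}-\mathrm{Id}\|\lesssim\frac1{nd(\theta_D)},\qquad\|\Sigma_{DD'}\|\le\frac{C'_{R_\nu}}{n|\theta_D-\theta_{D'}|}\quad(D\ne D').\tag{A.2}$$
The same computation applies to sums over $j<n/2$. Since $R_{\nu+1}$ is large, we obtain
$$\max_{j<n}|a_j(u)|\lesssim\frac{\|u\|}{\sqrt n},\qquad\sum_{j<n/2}a_j(u)^2\gtrsim\|u\|^2,\qquad\rho_D:=n^{-1/2}+100k\max_{D'\ne D}\|\Sigma_{DD'}\|\le\frac14.\tag{A.3}$$

### A.2. Decay of the characteristic function

Let $\psi(u)=\prod_{j<n}\cos a_j(u)$ be the characteristic function of $\xi$.

**Lemma A.1.** *For every $A$ there is $c>0$ such that $|\psi(u)|\le\exp(-c\min\{\|u\|^2,n\})$ whenever $\|u\|\le n^A$.*

*Proof.* Write $[x]=\operatorname{dist}(x,\pi\mathbb Z)$, so that $|\cos x|\le e^{-[x]^2/2}$. Choose $c_0$ such that $\|u\|\le c_0\sqrt n$ implies $|a_j(u)|\le1$ for all $j<n$. In that range the lemma follows from (A.3). Assume from now on that $\|u\|>c_0\sqrt n$.

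Define shifts on $\mathcal U$ by $(\mathsf S^hu)_D(\sigma)=e^{ih\theta_D}u_D(\sigma+h/n)$. Then $a_j(\mathsf S^hu)=a_{j+h}(u)$. By (A.1), $\mathsf S^h=e^{ih\theta_D}(\mathrm{Id}+O(h/n))$ on $U_D$ for $0\le h\le n$.

By Dirichlet's theorem, there is $1\le r\le N^\kappa$ with $\|r\theta_D/2\pi\|_{\mathbb R/\mathbb Z}\le2N^{-\kappa/k}$ for every $D$. Hence $\|\mathsf S^r-\mathrm{Id}\|\lesssim N^{-\kappa/k}$. Fix an integer $M>Ak/\kappa$, and set
$$w_l=(\mathsf S^{2^lr}-\mathrm{Id})^Mu.$$
Then $\|w_0\|\le1$ for large $N$.

Choose $D$ with $\|u_D\|$ maximal, and choose $l_*$ with $2^{l_*}\|r\theta_D/2\pi\|_{\mathbb R/\mathbb Z}\in(\frac14,\frac12]$. Since $\theta_D\in\Theta$, we have $\|r\theta_D/2\pi\|_{\mathbb R/\mathbb Z}\ge rN^{\kappa-1}$, and so $2^{l_*}r\le N^{1-\kappa}$. On $U_D$, the operator $\mathsf S^{2^{l_*}r}-\mathrm{Id}$ is therefore within $o(1)$ of a scalar of modulus at least $\sqrt2$. Thus $\|w_{l_*}\|\ge c_0\sqrt{n/k}$.

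For $l<l_*$ we have $w_{l+1}=(\mathsf S^{2^lr}+\mathrm{Id})^Mw_l$, so $\|w_{l+1}\|\le3^M\|w_l\|$. Consequently some $l\le l_*$ satisfies
$$3^{-M}c_0\sqrt{n/k}\le\|w_l\|\le c_0\sqrt n.$$

For this $l$ we have $[a_j(w_l)]=|a_j(w_l)|$. If $j<n/2$, then $a_j(w_l)$ is an $M$-th difference of terms $a_{j'}(u)$ with $j'<n$, and its coefficients are integers. By (A.3) and the triangle inequality for $[\,\cdot\,]$,
$$n\lesssim\sum_{j<n/2}[a_j(w_l)]^2\le4^M\sum_{j<n}[a_j(u)]^2.$$
This proves the lemma. ∎

### A.3. An Edgeworth expansion with complex parameters

Fix a large integer $M$. Let $\lambda$ be the Taylor polynomial of degree $2M+2$ of $\log\cos x+x^2/2$, and let $E$ be the Taylor polynomial of degree $M$ of $e^x$. Put
$$Q(u)=\sum_{j<n}\lambda(a_j(u)),\qquad Q^\times(u)=Q(u)-\sum_DQ(u_D).$$
These polynomials contain only terms of even degree $2r\ge4$, with coefficients $O(n^{1-r})$.

Let $\tau=(\tau_D)$ be complex parameters with $|\tau_D|\le\rho_D^{-1/2}$. Let $\Sigma_\tau$ have diagonal blocks $\Sigma_{DD}$ and off-diagonal blocks $\tau_D\tau_{D'}\Sigma_{DD'}$. With $\tau u=(\tau_Du_D)$, define
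$$\psi_\tau(u)=e^{-\langle u,\Sigma_\tau u\rangle/2}\,E\big(Q^\times(\tau u)\big)\prod_DE\big(Q(u_D)\big),$$
where forms and polynomials are extended to the complexification of the real space $\mathcal U$. Let $\varphi_\tau$ be the inverse Fourier transform of $\psi_\tau$. It is holomorphic in $\tau$.

By (A.2) and (A.3), $\|\Sigma_\tau-\mathrm{Id}\|\le1/50$. Since $|\tau_D|\le n^{1/4}$, the polynomial factor of $\psi_\tau$ has bounded coefficients. So $\varphi_\tau$ is a polynomial of bounded degree and size times $e^{-\langle y,\Sigma_\tau^{-1}y\rangle/2}$. Writing $\varphi$ for the standard Gaussian density on $\mathcal U$, and $\mathbf 1=(1,\dots,1)$, we obtain
$$|\varphi_\tau(y)|\lesssim e^{-|y|^2/4},\qquad|\varphi_{\mathbf 1}(y)-\varphi(y)|\lesssim\big(\|\Sigma-\mathrm{Id}\|+n^{-1}\big)e^{-|y|^2/4}.\tag{A.4}$$

**Lemma A.2.** *Fix $A$ and $B'$, and take $M$ large enough. If $|F(y)|+|\nabla F(y)|\le N^{B'}e^{B'|y|}$, then $\mathbb EF(\xi)=\int F\varphi_{\mathbf 1}+O(N^{-A})$.*

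*Proof.* For $\|u\|\le n^{1/8}$, we have $a_j(u)=O(n^{-3/8})$, and $Q(u_D)$ and $Q^\times(u)$ are $O(n^{-1/2})$. Taylor's formula then gives $|\psi-\psi_{\mathbf 1}|\lesssim n^{-M/2}e^{-\|u\|^2/4}$. For larger $\|u\|$, up to any fixed power of $n$, both functions are $O(e^{-cn^{1/4}})$ by Lemma A.1.

Convolve the law of $\xi$ and the function $\varphi_{\mathbf 1}$ with a Gaussian of standard deviation $N^{-A-B'}$. Both have uniformly subgaussian tails, so each integral of $F$ changes by $O(N^{-A})$. By Fourier inversion, the smoothed densities differ by $O(n^{-M/2})$ uniformly. Integrate this bound over $|y|\le\log N$. The remaining region contributes $O(e^{-c\log^2N})$. ∎

For $k=1$, Lemma A.2, (A.2) and (A.4) give
$$|\mathbb Ef(J_n(\theta))-\mathbb Ef(\mathbf j(0))|\lesssim\frac{\|f\|_{(1)}}{Nd(\theta)}+N^{-A},\qquad\theta\in\Theta.$$
Since $\mathbb E|f(\mathbf j(0))|\lesssim\|f\|_{(1)}$ and $\mu(\Xi)\lesssim N^{-0.94}$, this proves (2.2). Applied to $|f|$, it proves (2.3).

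### A.4. Cancellation at isolated angles

We may take $f$ real. Let $\bar f_i$ be the integral of $f\circ\Lambda_i$ against the density $\varphi_{\mathbf 1}$ built from the single angle $\theta_i$, with the same $M$. Then $|\bar f_i|\lesssim\|f\|_{(1)}$, and $\bar f_i$ approximates $\mathbb Ef(J_n(\theta_i))$ to any prescribed power of $N$. Put
$$\Psi(\tau)=\int_{\mathcal U}\prod_D\prod_{i\in D}\big(f(\Lambda_iy_D)-\bar f_i\big)\,\varphi_\tau(y)\,dy.$$
By Lemma A.2,
$$\mathbb EX_n(f)^k=n^{k/2}\int_{\Theta^k}\Psi(\mathbf 1)\,d\mu^{\otimes k}+O(N^{-A}).\tag{A.5}$$

Suppose that $D=\{i\}$ is a singleton. At $\tau_D=0$, the density $\varphi_\tau$ is the product of the one-angle density in $y_D$ and a function of the other variables. So $\Psi=0$ there. Moreover, $\varphi_\tau(y)$ is invariant under $(\tau_D,y_D)\mapsto(-\tau_D,-y_D)$, and $f$ is even. Hence $\Psi$ is even in $\tau_D$.

It follows that $\Psi$ is divisible by the product of the $\tau_D^2$ over all singletons. Let $\mathcal I$ be the set of singleton indices, and let $F=|f|+C\|f\|_{(1)}$. The maximum principle on the polydisc and (A.4) give
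$$|\Psi(\mathbf 1)|\le\prod_{i\in\mathcal I}\rho_{\{i\}}\,\sup_\tau|\Psi(\tau)|\lesssim\prod_{i\in\mathcal I}\rho_{\{i\}}\|f\|_{(1)}\ \prod_{|D|\ge2}\mathbb E\prod_{i\in D}F\big(\sqrt2\,\mathbf j(x_i)\big).\tag{A.6}$$

We next show that, with the other angles fixed,
$$\int\prod_{i\in\mathcal I}\rho_{\{i\}}\,d\theta_{\mathcal I}\lesssim n^{-|\mathcal I|/2}.\tag{A.7}$$
Put $K_n(x)=(1+n|x|)^{-1}$ on $[-\pi,\pi]$, so that $\|K_n\|_1\lesssim\|K_n\|_2\lesssim n^{-1/2}$. By (A.2),
$$\rho_{\{i\}}\lesssim n^{-1/2}+\sum_{i'\ne i}K_n(\theta_i-\theta_{i'}).$$
Expand the product, and draw an arrow $i\to i'$ for each chosen factor $K_n(\theta_i-\theta_{i'})$. Repeatedly integrate out a variable of $\mathcal I$ that has no incoming arrow. Each step gives a factor $O(n^{-1/2})$. The remaining variables form disjoint cycles. By Young's inequality, a cycle of length $m\ge2$ contributes $O(\|K_n\|_2^2\|K_n\|_1^{m-2})=O(n^{-m/2})$. This proves (A.7).

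### A.5. Completion of the proofs

*Proof of (2.1).* Consider a cluster of size $m\ge2$. Its offsets satisfy $|x_i|\le R_*$, and $d\mu(\theta_i)=dx_i/(\pi n)$. By stationarity and Minkowski's inequality, integrating its factor in (A.6) gives $O(n^{1-m}\|f\|_{(m)}^m)$.

By (A.7), the configurations with a given partition into clusters therefore contribute to (A.5) at most a constant times
$$\|f\|_{(1)}^{|\mathcal I|}\prod_{|D|\ge2}n^{1-|D|/2}\|f\|_{(|D|)}^{|D|}.\tag{A.8}$$
Let $\mathcal M=\max\{\|f\|_{(2)},\,n^{1/k-1/2}\|f\|_{(k)}\}$. By Hölder's inequality, the function $m\mapsto n^{1-m/2}\|f\|_{(m)}^m$ is log-convex. It is at most $\mathcal M^m$ at $m=2$ and at $m=k$, hence also in between. Since $\|f\|_{(1)}\le\mathcal M$, the expression (A.8) is at most $\mathcal M^k$. ∎

*Proof of Proposition 2.3.* By (A.8), partitions with a singleton contribute $o(1)$. Fix a partition without singletons.

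The bound on the integral over the offsets is uniform in the base points. We may therefore discard the base points that lie within $n^{-1/2}$ of one another or within $R_*/n$ of $\Xi$, since these form a set of measure $o(1)$. On the remaining set, $\|\Sigma-\mathrm{Id}\|=o(1)$. By (A.4), replacing $\varphi_{\mathbf 1}$ by $\varphi$ then costs $o(1)$ times (A.8). After this replacement the clusters are independent.

Next we drop the constants $\bar f_i$. Suppose that a cluster of size $m$ retains only $m'<m$ of its factors $f_n$. Its contribution is
$$O\big(n^{1-m/2}\|f_n\|_{(1)}^{m-m'}\|f_n\|_{(m')}^{m'}\big)=o(1),$$
where the last factor is $1$ if $m'=0$.

The integrand is now $\prod_D\mathbb E\prod_{i\in D}f_n(\mathbf j(x_i))$, which is nonnegative. The set of offsets that produce the given partition contains $\{\max|x_i|\le1/2\}$ and is contained in $\{\max|x_i|\le R_*\}$. By (2.4), both sets give the limit $\prod_D\varkappa_{|D|}$. Summing over partitions gives the moment–cumulant formula. ∎

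## Appendix B. Exceptional angles

This appendix proves Lemma 2.1. Put $\omega=N^{-1/5}$. By Hoeffding's inequality on a net of polynomial size, with probability $1-o(1)$,
$$\max_{|z|=1}|q_n-q_m|\le\sqrt{n-m}\,\log N\qquad(0\le m<n\le n_+).\tag{B.1}$$
We work on this event. Bernstein's inequality then gives $|Z_n^{(i)}|\le n^i\log N$ for $i=0,1,2$.

### B.1. Small values on the bad cells

Define
$$W_n(\theta)=n^{-3/2}\sum_{m\le n}q_m(e^{i\theta})=n^{-1/2}\sum_{j<n}(1-j/n)\varepsilon_je^{ij\theta}=Z_n+iZ_n'/n.$$
Let $V$ be $Z_n$ or $W_n$. In both cases the weights with $j<n/2$ are at least $1/2$. Put $n'=\lceil n/2\rceil$. The covariance matrix of $V(\theta)\in\mathbb R^2$ dominates a constant multiple of a matrix with eigenvalues
$$\frac1n\Big(n'\pm\Big|\sum_{j<n'}e^{2ij\theta}\Big|\Big).$$
Its eigenvalues are therefore $\gtrsim1$ and $\gtrsim\min\{1,Nd(\theta)\}^2$, respectively.

Esseen's concentration inequality states that $\mathbb P(|V|\le y)\le Cy^2\int_{|u|\le1/y}|\mathbb Ee^{iu\cdot V}|\,du$. Since $|\cos x|\le e^{-x^2/2}$ for $|x|\le1$, it gives
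$$\mathbb P(|V(\theta)|\le y)\lesssim\frac{y^2}{y+\min\{1,Nd(\theta)\}},\qquad n^{-1/2}\le y\le1.$$

Take an evenly spaced net of $\Xi$ with mesh comparable to $\omega/N$. It has $O(N^{3\kappa}/\omega)$ points. On the event (B.1) we have $|V'|\lesssim N\log N$. Summing over the net, we find that for each fixed $C$,
$$\mathbb P\Big(\text{(B.1) holds and }\min_\Xi|V|\le C\omega\log N\Big)\lesssim\omega N^{3\kappa}\log^2N.\tag{B.2}$$
With $V=Z_n$, this proves the first assertion of Lemma 2.1(ii).

To treat all lengths at once, take a grid of lengths starting at $n_-$ with spacing $h=\lceil N\omega^{2/3}\rceil$. Suppose that $|Z_n(\theta)|\le\omega$ and $|Z_n'(\theta)|\le n\omega$ for some $n$ and some $\theta\in\Xi$. Then $|W_n(\theta)|\le2\omega$.

Let $m\in(n-h,n]$ be a grid point. By (B.1), $|q_{m'}(e^{i\theta})|\lesssim\sqrt h\log N$ for $m\le m'\le n$. Hence
$$|W_m(\theta)|\lesssim\omega+(h/N)^{3/2}\log N\lesssim\omega\log N.$$
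By (B.2), this occurs at some grid point with probability
$$O\big(\omega^{1/3}N^{3\kappa}\log^2N\big)=O\big(N^{-1/150}\log^2N\big).$$
So, with probability $1-o(1)$, we have $\max\{|Z_n|,|Z_n'|/n\}>\omega$ on $\Xi$ for all $n\in[n_-,n_+]$.

Now cut $\Xi$ into arcs $I$ whose lengths are comparable to, and at most, $\omega/(2n\log N)$. On each arc, either $|Z_n|\ge\omega/2$ throughout, or some projection of $Z_n$ increases at speed at least $n\omega/2$. In both cases, for $0<s<1$,
$$\int_I|Z_n|^{-s}d\theta\lesssim_s|I|\big(\omega^{-s}+(n\omega|I|)^{-s}\big)\lesssim|I|\,\omega^{-2}\log N.$$
Summing over the arcs gives $O_s(N^{-0.54}\log N)$, which proves the integral bound in Lemma 2.1(i).

### B.2. Small values on the good cells

Let $N^{-3}\le\delta\le N^{-1/2}$. Applying (2.3) to $(1+|w|)\chi(z/2\delta)$ gives
$$\mathbb E\int_\Theta\big(1+|Z_n'|/n\big)\,\mathbf 1_{\{|Z_n|\le2\delta\}}\,d\theta\lesssim\delta^2.\tag{B.3}$$

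We always have $|Z_n'|\le n^{3/2}$. If $\min_\Theta|Z_n|\le\delta$, then $|Z_n|\le2\delta$ on a part of a good cell of length $\gtrsim\delta N^{-3/2}$. By (B.3) and Markov's inequality, this has probability $O(N^{3/2}\delta)$. Taking $\delta=N^{-3}$ and summing over $n$ completes the proof of Lemma 2.1(i).

Finally, suppose that $\min_\Xi|Z_n|\ge\omega$ and $\min|Z_n|\le\delta$. Then $|Z_n|$ rises from $\delta$ to $2\delta$ inside $\Theta$, so the integral in (B.3) is at least $\delta/n$. This has probability $O(N\delta)$, which completes the proof of Lemma 2.1(ii). ∎
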